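\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{A short proof of the spectral clumping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malman proved that if $f \in \L^2(\R)$ satisfies $\int_x^\infty |f|\,dt = \mathcal{O}(e^{-c\sqrt{x}})$ for some $c>0$, then $\widehat{f}$ lives on an open set on which $\log|\widehat{f}|$ is locally integrable. We give a short proof, which consists of applying Parseval's formula to the squared sine of a Cauchy integral and rescaling. It yields a pointwise improvement: each Lebesgue point of $\widehat{f}$ at which $\widehat{f} \neq 0$ is a Lebesgue point of $\log|\widehat{f}|$. We also recover the extension to tempered distributions, and we show by an explicit formula that the exponent $1/2$ cannot be lowered.
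\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-sided decay and logarithmic integrals}

A classical form of the uncertainty principle says that if a non-zero $f \in \L^2(\R)$ vanishes on a half-line, then $\log|\widehat{f}|$ is integrable on every bounded interval (see \cite{HJ}). The subject of this note is what remains of that conclusion when $f$ is only small on the half-line. We normalize the Fourier transform by
\[
\widehat{f}(\zeta) := \int_\R f(x)e^{-ix\zeta}\,d\lambda(x), \qquad d\lambda(x) := dx/\sqrt{2\pi},
\]
and we measure the spectrum and the right tail of $f$ by
\[
\sigma(f) := \{\zeta \in \R : \widehat{f}(\zeta) \neq 0\}, \qquad \rho_f(x) := \int_x^\infty |f(t)|\,dt .
\]
The set $\sigma(f)$ is understood modulo null sets. Following Malman \cite{Mclump}, we call an interval a \emph{clump} of a function if the logarithm of its modulus is integrable there.

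\subsection{Condensation and sparseness}

The next three theorems are due to Malman \cite{Mclump}. The first is the main result of that paper, and our principal aim is to prove it in a simpler way.

\begin{mainthm}\label{A}
Let $f \in \L^2(\R)$, and suppose that $\rho_f(x) = \mathcal{O}(e^{-c\sqrt{x}})$, $x>0$, for some $c>0$. Then $\sigma(f)$ differs by a null set from an open set $U$, every point of which lies in an open interval $I$ with
\[
\int_I \log|\widehat{f}(\zeta)|\,d\zeta > -\infty .
\]
\end{mainthm}

No smaller power of $x$ will do.

\begin{mainthm}\label{B}
Given $b>0$, one can find a compact set $E \subset [0,b]$ with empty interior and a non-zero entire function $f \in \L^2(\R)$ such that $\sigma(f) \subset E$ and $\rho_f(x) = \mathcal{O}(e^{-x^a})$, $x>0$, for all $a \in (0,1/2)$.
\end{mainthm}

After exchanging $f$ and $\widehat{f}$, square-integrability can be relaxed to tempered growth.

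\begin{mainthm}\label{C}
Let $f$ be a measurable function with $(1+|x|)^{-n}f \in \L^1(\R)$ for some $n>0$. Suppose that the distribution $\widehat{f}$ is given by an integrable function on a half-line $[A,\infty)$, and that $\rho_{\widehat{f}}(\zeta) = \mathcal{O}(e^{-c\sqrt{\zeta}})$ as $\zeta \to +\infty$, for some $c>0$. Then $f$ vanishes almost everywhere outside of an open set which is a union of open clumps of $f$.
\end{mainthm}

Our argument works at one point at a time. It gives the following stronger statement, which we have not seen elsewhere.

\begin{mainthm}\label{D}
Let $f$ be as in Theorem \ref{C}. If $x$ is a Lebesgue point of $f$ and $f(x) \neq 0$, then $x$ is a Lebesgue point of $\log|f|$.
\end{mainthm}

\subsection{Earlier work}

The proof of Theorem \ref{A} in \cite{Mclump} adapts Malman's solution \cite{Mrev} of a problem of Kriete and MacCluer \cite{KM} on polynomial approximation. It treats all points outside of the clumps simultaneously. An oscillating sequence of outer functions is built on finer and finer partitions, and is controlled by a cancellation estimate for Poisson integrals. A weak limit is then taken in a product of two weighted spaces, an invariant subspace theorem is applied to the limit, and duality finishes the proof. The Fourier series version in \cite{Mshift} rests on \cite{Mrev}, and the later work \cite{BM} on slower rates of decay also constructs approximating sequences. At much faster rates there is Volberg's theorem \cite{V}, which gives global integrability of the logarithm.

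We keep two ideas from \cite{Mclump, Mrev}. One is to use a truncation of $\log^+(1/|f|)$ as the density of a Cauchy integral. The other is to convert growth $e^{C/y}$ in the half-plane into spectral growth $e^{C'\sqrt{\zeta}}$ by moving the line of integration. Our point of view is also related to the result of \cite{Mshift} that, in the spaces studied there, a singular inner function with a point mass outside of the clumps is cyclic.

The new step is to take the squared sine of the Cauchy integral in place of its exponential. The resulting analytic function is \emph{non-negative} wherever the density vanishes, so it can be used as an averaging kernel. This removes the partitions, the cancellation estimate, the weak limits, the invariant subspaces and the duality. Not even the classical theorem on the logarithmic integral is needed. The whole proof of Theorem \ref{A} is in Sections \ref{prelim}--\ref{proofA}.

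Theorem \ref{B} is obtained in \cite{Mclump} by duality and Khrushchev's harmonic measure estimates \cite{Kh}. Our direct proof combines Khrushchev's triangular contour with an idea of Limani and Malman \cite{LM}, who restrict to $E$ an analytic function which decays as $E$ is approached through its complement.

\subsection{Notation}

We write $\H$ for the upper half-plane, $\one_E$ for the indicator of $E$, and $\log^+ := \max(\log,0)$, with $\log^+(1/0) = +\infty$. A point $x$ is a \emph{Lebesgue point} of $f$ if $f(x)$ is finite and
\[
\omega(r) := \frac{1}{r}\int_{-r}^{r}|f(x+s)-f(x)|\,ds \to 0, \qquad r \to 0^+ .
\]
By Lebesgue's theorem, almost every point has this property when $f$ is locally integrable.

\section{Preliminaries}\label{prelim}

This section lists the textbook facts which we use.

\subsection{Cauchy integrals}

For a non-negative $u \in \L^1(\R)$, put
\[
\Ca u(z) := \int_\R \frac{u(t)}{z-t}\,dt, \qquad z = x+iy \in \H .
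\]
Then $-\Im \Ca u(z) = \int_\R y|z-t|^{-2}u(t)\,dt$ is $\pi$ times the Poisson integral of $u$. The function $\Ca u$ has finite vertical limits almost everywhere on $\R$, and these satisfy
\begin{equation}\label{bv}
\Im \Ca u = -\pi u \quad \text{almost everywhere.}
\end{equation}
See \cite[Chapters I and III]{G}.

\subsection{Two formulas for Fourier transforms}

Let $K$ be analytic in $\H$, with $K(z) = \mathcal{O}\big((1+|z|)^{-2}\big)$ there, and denote its vertical boundary values also by $K$. By Cauchy's theorem and dominated convergence,
\begin{equation}\label{shift}
\widehat{K}(\zeta) = e^{y\zeta}\int_\R K(x+iy)e^{-ix\zeta}\,d\lambda(x), \qquad y>0 .
\end{equation}
Letting $y \to \infty$ shows that $\widehat{K}(\zeta) = 0$ for $\zeta<0$. Consequently, Parseval's formula takes the form
\begin{equation}\label{parseval}
\int_\R f\overline{K}\,dt = \int_0^\infty \widehat{f}\,\overline{\widehat{K}}\,d\zeta
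\end{equation}
for $f \in \L^2(\R)$. The formula holds also for $f \in \L^1(\R)$ if the right-hand side converges absolutely. To see this, apply Fourier inversion at the origin to the continuous and integrable function $x \mapsto \int_\R f(x+t)\overline{K(t)}\,dt$.

\subsection{Lebesgue points}

If $x$ is a Lebesgue point of $f \in \L^1(\R) \cup \L^2(\R)$, then $\omega$ is bounded on $(0,\infty)$. Splitting the integral at $|t| = 2^k$ therefore gives
\begin{equation}\label{leb}
\int_\R \frac{|f(x+\epsilon t)-f(x)|}{1+t^2}\,dt \leq 4\sum_{k \geq 0} 2^{-k}\omega(2^k\epsilon) \to 0, \qquad \epsilon \to 0^+ .
\end{equation}

\section{Strategy of the proof of Theorem \ref{A}}\label{strategy}

\subsection{An inequality at unit scale}

Everything follows from one inequality. It says that a function which is close on average to a non-zero constant, and has a small positive spectrum, has a clump. We take the constant to be $2$ so that it stays at a distance from the values of modulus less than $1$.

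\begin{claim}\label{claim}
For every $f \in \L^1(\R) \cup \L^2(\R)$ we have
\begin{equation}\label{main}
\min\Big(1,\ \frac{1}{2\pi}\int_{-1}^1 \log^+\frac{1}{|f|}\,dt\Big)^2
\leq 5\int_\R \frac{|f(t)-2|}{1+t^2}\,dt + 2\int_0^\infty |\widehat{f}(\zeta)|\sqrt{\zeta}\,e^{3\sqrt{\zeta}}\,d\zeta .
\end{equation}
\end{claim}

The claim is proved in Section \ref{proofA}. First we show how it is used.

\subsection{Rescaling}

\begin{prop}\label{point}
Let $f \in \L^1(\R) \cup \L^2(\R)$ satisfy $\rho_{\widehat{f}}(\zeta) = \mathcal{O}(e^{-c\sqrt{\zeta}})$ as $\zeta \to +\infty$, for some $c>0$. Then each Lebesgue point $x$ of $f$ with $f(x) \neq 0$ is a Lebesgue point of $\log|f|$.
\end{prop}

\begin{proof}
Apply \eqref{main} to $f_\epsilon(t) := 2f(x+\epsilon t)/f(x)$ and let $\epsilon \to 0^+$. The first integral on the right-hand side tends to $0$ by \eqref{leb}. The second equals
\[
\frac{2\sqrt{\epsilon}}{|f(x)|}\int_0^\infty |\widehat{f}(\zeta)|\sqrt{\zeta}\,e^{3\sqrt{\epsilon\zeta}}\,d\zeta .
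\]
This is $\mathcal{O}(\sqrt{\epsilon})$. Indeed, once $3\sqrt{\epsilon} \leq c/2$, splitting at $\zeta = k^2$ bounds the displayed integral by the convergent series $\sum_{k \geq 0}(k+1)e^{c(k+1)/2}\rho_{\widehat{f}}(k^2)$. Hence $\int_{-1}^1\log^+(1/|f_\epsilon|)\,dt \to 0$. Since $|\log(s/2)| \leq |s-2| + \log^+(1/s)$ for $s \geq 0$, we conclude that
\[
\int_{-1}^1 \big|\log|f(x+\epsilon t)| - \log|f(x)|\big|\,dt \leq \int_{-1}^1 \Big(|f_\epsilon-2| + \log^+\frac{1}{|f_\epsilon|}\Big)\,dt \to 0 . \qedhere
\]
\end{proof}

Now let $f$ be as in Theorem \ref{A}, and let $U$ be the union of the open clumps of $\widehat{f}$. The function $\zeta \mapsto \widehat{f}(-\zeta)$ has Fourier transform $f$, so Proposition \ref{point} applies to it. Thus almost every point of $\sigma(f)$ is a Lebesgue point of $\log|\widehat{f}|$, and in particular belongs to $U$. Conversely, $U$ is covered by countably many clumps, so $\widehat{f} \neq 0$ almost everywhere on $U$. This reduces Theorem \ref{A} to Claim \ref{claim}.

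\section{Proof of Theorem \ref{A}}\label{proofA}

\subsection{The test function}

\begin{lem}\label{kernel}
Let $u \geq 0$ be bounded, measurable and zero outside of $[-1,1]$, with $m := \int_\R u\,dt \leq 1$. Set
\[
K := \sin^2(\Ca u), \qquad Z := \{t \in \R : u(t) = 0\}.
\]
Then $K(z) = \mathcal{O}\big((1+|z|)^{-2}\big)$ in $\H$, and
\begin{enumerate}[(i)]
\item $|K| \leq e^{2\pi u}$ almost everywhere on $\R$,
\item $0 \leq K(t) \leq 5/(1+t^2)$ for almost every $t \in Z$,
\item $\int_Z K\,dt \geq m^2/2$,
\item $|\widehat{K}(\zeta)| \leq 2\sqrt{\zeta}\,e^{3\sqrt{\zeta}}$ for $\zeta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g := \Ca u$. Both $|\sin w|$ and $|\cos w|$ are at most $e^{|\Im w|}$, and $\sin w = w\int_0^1\cos(sw)\,ds$. Therefore
\begin{equation}\label{sine}
|K| \leq \min(1,|g|^2)\,e^{2|\Im g|}.
\end{equation}
In $\H$ we have $|\Im g| \leq \pi\|u\|_\infty$, and $|g(z)| \leq 1/(|z|-1)$ when $|z|>1$. This gives the decay of $K$. Part (i) follows from \eqref{bv} and \eqref{sine}.

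By \eqref{bv}, $g$ is real almost everywhere on $Z$, so $0 \leq K \leq 1$ there. This proves (ii) for $|t|<2$. For real $t$ with $|t| \geq 2$, the integrand defining $g(t)$ has constant sign, and so
\[
\frac{m}{|t|+1} \leq |g(t)| \leq \frac{1}{|t|-1} \leq 1 .
\]
The sine increases on $[0,1]$, and $\sin^2 s \geq \frac34 s^2$ for $0 \leq s \leq \frac13$. Hence
\[
\frac{3m^2}{4(|t|+1)^2} \leq K(t) \leq \frac{1}{(|t|-1)^2} \leq \frac{5}{1+t^2}, \qquad |t| \geq 2 .
\]
The upper bound completes the proof of (ii). Integrating the lower bound over $|t| \geq 2$ gives (iii).

Finally, for $z = x+iy \in \H$ we have $|g(z)| \leq 1/y$, and $|g(z)|^2 \leq \int_\R u(t)|z-t|^{-2}\,dt$ by the Cauchy--Schwarz inequality. So $\int_\R|g(x+iy)|^2\,dx \leq \pi/y$. Now \eqref{shift} and \eqref{sine} give
\[
|\widehat{K}(\zeta)| \leq \sqrt{\frac{\pi}{2}}\;\frac{e^{y\zeta+2/y}}{y},
\]
and the choice $y = 1/\sqrt{\zeta}$ yields (iv).
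\end{proof}

\subsection{Proof of Claim \ref{claim}}

We may assume that the right-hand side of \eqref{main} is finite and that the minimum on the left is positive. Let $m$ be any positive number smaller than this minimum. By monotone convergence, the function $\min\big(N,\frac{1}{2\pi}\log^+(1/|f|)\big)\one_{[-1,1]}$ has integral greater than $m$ when $N$ is large. Multiplying it by a constant, we obtain a bounded function $u$ with
\[
0 \leq 2\pi u \leq \one_{[-1,1]}\log^+(1/|f|), \qquad \int_\R u\,dt = m .
\]
Let $K$ and $Z$ be as in Lemma \ref{kernel}. Then
\begin{equation}\label{pointwise}
\big|f\overline{K} - 2K\one_Z\big| \leq \frac{5|f-2|}{1+t^2} \quad \text{almost everywhere.}
\end{equation}
On $Z$ this is immediate from (ii). Outside of $Z$ we have $|t| \leq 1$ and $|f|<1$, so (i) gives $|fK| \leq 1 \leq |f-2|$, and \eqref{pointwise} holds again. By (iii), \eqref{pointwise} and \eqref{parseval},
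\[
m^2 \leq 2\int_Z K\,dt \leq 5\int_\R\frac{|f-2|}{1+t^2}\,dt + \Big|\int_0^\infty \widehat{f}\,\overline{\widehat{K}}\,d\zeta\Big| .
\]
Estimate the last integral by (iv), which also shows that it converges absolutely, and let $m$ increase to the minimum. This proves Claim \ref{claim}, and with it Theorem \ref{A}. \qed

\section{Proof of Theorem \ref{B}}

\subsection{The set and the function}

Let $H(y) := 1/(y\log^2 y)$ for $0<y<e^{-2}$, and $H(y) := 0$ for $y \geq e^{-2}$. This function is non-increasing and integrable on $(0,\infty)$. Enumerate the rationals as $\{q_j\}_j$, and choose $r_j>0$ so small that $\sum_j 2r_j<b$ and $\sum_j\int_0^{r_j}H\,dy<\infty$. Then
\[
E := [0,b] \setminus \bigcup_j\,(q_j-r_j,\,q_j+r_j)
\]
is compact, has positive measure and has empty interior.

Put $d(t) := \operatorname{dist}(t,E)$, and let $u := H \circ d$ on $\R \setminus E$ and $u := 0$ on $E$. The set $\R \setminus E$ is the union of the removed intervals and two half-lines. On each of these, $d$ is at least the distance to the nearest endpoint. Therefore
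\[
\int_\R u\,dt \leq 2\sum_j\int_0^{r_j}H\,dy + 2\int_0^\infty H\,dy < \infty .
\]
We define
\[
\Phi := \exp(-i\,\Ca u/\pi), \qquad f(x) := \int_E \Phi(t)e^{ixt}\,d\lambda(t).
\]
In $\H$, the function $-\log|\Phi|$ is the Poisson integral of $u$. So $|\Phi| \leq 1$, and $|\Phi| = 1$ almost everywhere on $E$. Thus $f$ is a non-zero entire function in $\L^2(\R)$, and $|\widehat{f}| = \one_E$.

\subsection{The decay estimate}

Let $\gamma(t) := t+id(t)$. This is a Lipschitz curve with $|\gamma'| \leq \sqrt{2}$. Since $d$ attains its minimum at every point of $E$, we have $\gamma' = 1$ almost everywhere on $E$.

Let $t \notin E$. Between $t$ and a nearest point of $E$ lies an open interval of length $d(t)$ on which $u \geq H(d(t))$. The Poisson kernel at $\gamma(t)$ gives this interval mass $1/4$. Hence
\begin{equation}\label{tent}
|\Phi(\gamma(t))| \leq e^{-H(d(t))/4}, \qquad t \notin E .
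\end{equation}

For $x,\eta>0$, Cauchy's theorem gives $\int_\R\Phi(\gamma(t)+i\eta)e^{ix\gamma(t)}\gamma'(t)\,dt = 0$. Indeed, the curve may be closed by a horizontal segment at a large height $R$, which contributes at most $(b+2R)e^{-xR}$. Let $\eta \to 0^+$, using dominated convergence. The part of the integral over $E$ tends to $\sqrt{2\pi}f(x)$, and so \eqref{tent} implies
\begin{equation}\label{decay}
|f(x)| \leq \int_{\R \setminus E} e^{-H(d(t))/4 - x\,d(t)}\,dt, \qquad x>0 .
\end{equation}

Fix $0<a<\alpha<1/2$. For all large $x$ we have
\[
H(y)/4+(x-1)y \geq x^{\alpha} \quad \text{for every } y>0 .
\]
If $y \geq 2x^{\alpha-1}$, the second term suffices. Otherwise $H(y) \geq H(2x^{\alpha-1})$, which is comparable to $x^{1-\alpha}/\log^2x$ and so eventually exceeds $4x^\alpha$. Since $e^{-d}$ is integrable on $\R$, \eqref{decay} gives $f(x) = \mathcal{O}(e^{-x^\alpha})$ for $x>0$. Integration yields $\rho_f(x) = \mathcal{O}(e^{-x^a})$. \qed

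\section{Clumping for tempered distributions}

It remains to prove Theorems \ref{C} and \ref{D}. Choose a strictly positive Schwartz function $\phi$ with $\widehat{\phi}$ supported in $[-1,1]$. One example is the convolution of $e^{-x^2}$ with $|\psi|^2$, where $\widehat{\psi}$ is smooth, non-zero and supported in $[-1/2,1/2]$.

If $f$ is as in Theorem \ref{C}, then $F := f\phi \in \L^1(\R)$. For $\zeta>A+1$ the test function $s \mapsto \widehat{\phi}(\zeta-s)$ is supported in $(A,\infty)$, so the convolution formula
\[
\widehat{F}(\zeta) = \int_{\zeta-1}^{\zeta+1}\widehat{f}(s)\,\widehat{\phi}(\zeta-s)\,d\lambda(s)
\]
holds with an ordinary integral. It follows that
\[
\rho_{\widehat{F}}(\zeta) \leq \|\widehat{\phi}\|_1\,\rho_{\widehat{f}}(\zeta-1) = \mathcal{O}(e^{-c\sqrt{\zeta}}), \qquad \zeta \to +\infty .
\]

Let $x$ be a Lebesgue point of $f$ with $f(x) \neq 0$. Since $\phi$ is continuous and positive, $x$ is a Lebesgue point of $F$ with $F(x) \neq 0$. By Proposition \ref{point} it is a Lebesgue point of $\log|F|$, and hence of $\log|f| = \log|F|-\log\phi$. This proves Theorem \ref{D}. In particular, almost every point at which $f \neq 0$ lies in an open clump of $f$, which proves Theorem \ref{C}. \qed

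\begin{thebibliography}{10}

\bibitem{BM}
L.~Bergqvist and B.~Malman.
\newblock Distributing mass under a pointwise bound and an application to weighted polynomial approximation.
\newblock arXiv:2408.05222, 2024.

\bibitem{G}
J.~Garnett.
\newblock {\em Bounded analytic functions}.
\newblock Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem{HJ}
V.~P. Havin and B.~J\"oricke.
\newblock {\em The uncertainty principle in harmonic analysis}.
\newblock Springer, Berlin, 1994.

\bibitem{Kh}
S.~V. Khrushchev.
\newblock The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals.
\newblock {\em Trudy Mat. Inst. Steklov.}, 130:124--195, 1978.

\bibitem{KM}
T.~L. Kriete and B.~D. MacCluer.
\newblock Mean-square approximation by polynomials on the unit disk.
\newblock {\em Trans. Amer. Math. Soc.}, 322(1):1--34, 1990.

\bibitem{LM}
A.~Limani and B.~Malman.
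\newblock Constructions of some families of smooth Cauchy transforms.
\newblock arXiv:2111.14112, 2021.

\bibitem{Mrev}
B.~Malman.
\newblock Revisiting mean-square approximation by polynomials in the unit disk.
\newblock arXiv:2304.01400, 2023.

\bibitem{Mshift}
B.~Malman.
\newblock Shift operators, Cauchy integrals and approximations.
\newblock arXiv:2308.06495, 2023.

\bibitem{Mclump}
B.~Malman.
\newblock Spectral clumping for functions and distributions decreasing rapidly on a half-line.
\newblock arXiv:2310.20188, 2023.

\bibitem{V}
A.~Volberg.
\newblock The logarithm of an almost analytic function is summable.
\newblock {\em Dokl. Akad. Nauk SSSR}, 265:1297--1302, 1982.

\end{thebibliography}

\end{document}
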